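\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\eps{\varepsilon}

\begin{document}

\title[The Minkowski problem for the arrival time]{The Minkowski problem for the arrival time of curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a convex body in $\R^{n+1}$ shrink with speed equal to its $k$th mean curvature. We show that every moment of the arrival time has a first variation at every convex body, although the flow may be degenerate and its solutions need not be smooth. The same is shown for the extinction time of the mean curvature flow. These variations form a new family of geometric measures, which reduces to the surface area measure when $k=n$. We solve their Minkowski problems completely: a measure on the sphere occurs if and only if it is centered and not concentrated on a great subsphere, and it determines the body up to translation. We also prove the corresponding Brunn-Minkowski inequalities with their equality cases, and an existence theorem for the Musielak-Orlicz version of the problem.
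\end{abstract}

\maketitle

\section{Introduction and overview of the main results}\label{section-1}

Minkowski's theorem states that a finite Borel measure on $\S^n$ is the surface area measure of a convex body exactly when it is centered and not concentrated on a great subsphere, and that the body is unique up to translation. It rests on two properties of volume: a variational formula valid at \emph{every} convex body, and the Brunn-Minkowski inequality with its equality case. Some other functionals are known to behave in the same way, among them the electrostatic capacity \cite{CJL,Jer}, the torsional rigidity \cite{CF} and the $p$-capacity \cite{CNSXYZ}. These come from elliptic variational problems, and their variational formulas depend on the boundary behavior of the gradient of a potential in a Lipschitz domain.

Further Minkowski type problems come from integral geometry, such as the dual Minkowski problem \cite{HLYZ} and the chord Minkowski problem \cite{LXYZ}. Many are contained in the Musielak-Orlicz-Gauss image problem \cite{HSYZ}. Curvature flows have become a standard tool for solving them. In particular, Li, Sheng, Ye and Yi \cite{LSYY}, building on \cite{LSW}, used a flow of Gauss curvature type to solve the extended Musielak-Orlicz-Gauss image problem for increasing data.

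In this paper the flow supplies the functional. Under the Gauss curvature flow, the extinction time of a convex body is a constant multiple of its volume. So Minkowski's theorem can be read as a statement about the extinction time of that flow. We show that the same statement holds for the mean curvature flow, and for all moments of the arrival time of all the $\sigma_k$-flows.

Let $n\ge2$. Denote by $\K$ the set of convex bodies in $\R^{n+1}$, that is, compact convex sets with nonempty interior, endowed with the Hausdorff metric. Let $\K_+\subseteq\K$ consist of the bodies with smooth boundary and positive principal curvatures. The support function, volume and surface area measure of $\Omega\in\K$ are written $u_\Omega$, $V(\Omega)$ and $S(\Omega,\cdot)$. The Wulff shape of $f\in C(\S^n)$ is
\[
[f]=\{y\in\R^{n+1}:\langle y,x\rangle\le f(x)\ \text{for all}\ x\in\S^n\}.
\]

Fix $1\le k\le n$, let $E_k=\sigma_k/\binom nk$ be the normalized $k$th mean curvature, and consider the flow
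\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-E_k\,\nu ,
\end{equation}
where $\nu$ is the outer unit normal. It is the mean curvature flow, up to a change of time scale, for $k=1$, and the Gauss curvature flow for $k=n$. Every $\Omega\in\K$ generates a shrinking family of convex bodies $\Omega_t$, $0\le t<T_k(\Omega)$, obtained as the limit of smooth solutions (see Section \ref{section-2}). The number $T_k(\Omega)$ is the \emph{extinction time}, and
\[
w_\Omega(y)=\sup\{t:\ y\in\Omega_t\},\qquad y\in\Omega,
\]
is the \emph{arrival time}.

\begin{definition}\label{def-A}
For $\Omega\in\K$ and $0<q<\infty$, let
\[
\A_{k,q}(\Omega)=\int_\Omega w_\Omega(y)^q\,dy\qquad\text{and}\qquad \A_{k,\infty}(\Omega)=T_k(\Omega).
\]
The pair $(k,q)$ is called admissible if $0<q<\infty$, or if $q=\infty$ and $k\in\{1,n\}$.
\end{definition}

The functional $\A_{k,q}$ is monotone, invariant under rigid motions, and homogeneous of degree
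\[
N=n+1+q(k+1)\quad\text{if }q<\infty,\qquad N=k+1\quad\text{if }q=\infty .
\]
For $k=n$ it is a multiple of a power of the volume. Our first result is a variational formula that requires no regularity of the body.

\begin{theorem}\label{main-var}
Let $(k,q)$ be admissible. For every $\Omega\in\K$ there is a finite Borel measure $M_{k,q}(\Omega,\cdot)$ on $\S^n$ such that, for all $g\in C(\S^n)$,
\begin{equation}\label{var}
\lim_{\eps\to0}\frac{\A_{k,q}([u_\Omega+\eps g])-\A_{k,q}(\Omega)}{\eps}=\int_{\S^n}g\,dM_{k,q}(\Omega,\cdot).
\end{equation}
This measure has a bounded and almost everywhere positive density with respect to $S(\Omega,\cdot)$.
\end{theorem}

We call $M_{k,q}(\Omega,\cdot)$ the \emph{$(k,q)$-th arrival measure} of $\Omega$. It leads to the following question.

\begin{problem}\label{problem}
For which finite Borel measures $\mu$ on $\S^n$ is there $\Omega\in\K$ with $M_{k,q}(\Omega,\cdot)=\mu$, and to what extent does $\mu$ determine $\Omega$?
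\end{problem}

For smooth bodies this is a Monge-Amp\`ere equation whose coefficient is found by solving a backward heat equation along the flow; see Remark \ref{rem-pde}. Our main result answers the question in full.

\begin{theorem}\label{main-mink}
Let $(k,q)$ be admissible and let $\mu$ be a finite Borel measure on $\S^n$. There is $\Omega\in\K$ with $M_{k,q}(\Omega,\cdot)=\mu$ if and only if $\mu$ is not concentrated on a great subsphere and
\begin{equation}\label{centered}
\int_{\S^n}x\,d\mu(x)=0 .
\end{equation}
The body $\Omega$ is unique up to translation. It is a polytope if and only if $\mu$ has finite support.
\end{theorem}

For $k=n$ this is Minkowski's theorem. For $(k,q)=(1,\infty)$ it says that a convex body is determined by the first variation of its lifetime under the mean curvature flow, and that this variation can be prescribed subject only to Minkowski's conditions. The uniqueness comes from the next inequality.

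\begin{theorem}\label{main-BM}
Let $1\le k\le n$ and $0<q\le\infty$. For all $\Omega,\Omega'\in\K$,
\begin{equation}\label{BM}
\A_{k,q}(\Omega+\Omega')^{1/N}\ge\A_{k,q}(\Omega)^{1/N}+\A_{k,q}(\Omega')^{1/N}.
\end{equation}
If $(k,q)$ is admissible, equality holds if and only if $\Omega$ and $\Omega'$ are homothetic.
\end{theorem}

The variational formula also gives the Musielak-Orlicz version of Problem \ref{problem}. As in \cite{LSYY}, let $\mathcal G_I^0$ be the class of continuous $\Psi:[0,\infty)\times\S^n\to[0,\infty)$ with $\Psi(0,\cdot)=0$ such that $\psi=z\Psi_z$ is continuous on $[0,\infty)\times\S^n$, vanishes for $z=0$ and is positive for $z>0$.

\begin{theorem}\label{main-MO}
Let $(k,q)$ be admissible, and let $\Psi\in\mathcal G_I^0$ satisfy $\Psi(z,x)\to\infty$ as $z\to\infty$ for each $x\in\S^n$. Let $\mu$ be a finite Borel measure on $\S^n$ that is not concentrated on a closed hemisphere. Then, for every $c>0$, there are $\tau>0$ and $\Omega\in\K$ containing the origin such that $\A_{k,q}(\Omega)=c$ and
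\begin{equation}\label{MO}
\psi(u_\Omega(\cdot),\cdot)\,d\mu=\tau\,u_\Omega\,dM_{k,q}(\Omega,\cdot).
\end{equation}
\end{theorem}

For $k=n$, this is the case $G=z^{n+1}$, $d\lambda=d\xi$ of the main theorem of \cite{LSYY}.

The essential step is Theorem \ref{main-var}. It cannot be obtained by linearizing the flow. For $k\ge2$ the equation is degenerate, flat sides can persist \cite{AMZ,Ham}, and at a nonsmooth solution the linearized equation has no classical meaning. Nor is there a variational characterization of $w_\Omega$ to use. Instead, we start from the identity
\[
V(\Omega)=V(\Omega_t)+\int_0^tW(\Omega_s)\,ds,
\]
where $W$ is a quermassintegral. The flow is concave with respect to Minkowski addition. Hence $V(\Omega_t)$ and each $W(\Omega_s)$ are powers of concave functions of the initial body, and their one-sided derivatives can only jump downward. The left side is differentiable by Aleksandrov's lemma, so $V(\Omega_t)$ has no jump. This gives \eqref{var} for finite $q$. For the extinction time we show in addition that, near the round point, every linearized mean curvature flow is asymptotic to a shift in time.

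Concavity of solutions under Minkowski combinations is a known idea. It goes back to Borell \cite{Bor}, and was developed for general elliptic and parabolic equations by Salani \cite{Sal} and by Ishige, Liu and Salani \cite{ILS}. Power concavity of the arrival time of convex flows was studied by Bourni and Langford \cite{BL}, following an observation of Trudinger. Lemma \ref{lem-smooth} and the inequality \eqref{BM} are applications of this method. The passage from a variational formula to an existence theorem follows Minkowski and Aleksandrov. As far as we know, Problem \ref{problem} has not been considered before, and Theorems \ref{main-var}, \ref{main-mink} and \ref{main-MO} and the equality case of Theorem \ref{main-BM} are new for $k<n$.

Two questions are left open. We do not prove that the solution in Theorem \ref{main-mink} is smooth when $\mu$ has a smooth positive density. And for $q=\infty$ and $1<k<n$ we obtain only the inequality \eqref{BM}, because the round point theorem of Luo, Wei, Zhang and Zhou \cite{LWZZ} requires smooth strictly convex initial data.

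Section \ref{section-2} constructs the flow for arbitrary convex bodies and collects its properties. Theorem \ref{main-var} is proved in Section \ref{section-3}. Theorems \ref{main-BM}, \ref{main-mink} and \ref{main-MO} are proved, in this order, in Section \ref{section-4}.

\section{Preliminaries and properties of the flows}\label{section-2}

From now on $k$ is fixed and $T=T_k$. Let $\mathbb B$ be the unit ball of $\R^{n+1}$ and $\omega=V(\mathbb B)$. Define the multiple of a quermassintegral
\[
W(\Omega)=(n+1)\,V(\Omega[n-k],\mathbb B[k+1]).
\]
For $\Omega\in\K_+$ it equals $\int_{\partial\Omega}E_k\,dA$. We use the following facts from \cite[Chapters 5 and 7]{Sch}. The functional $W$ is continuous and monotone. It is constant for $k=n$. The functionals $V^{1/(n+1)}$ and, for $k<n$, $W^{1/(n-k)}$ are concave with respect to Minkowski addition. Moreover,
\begin{equation}\label{iso}
W(\Omega)\ge(n+1)\,\omega\,\big(V(\Omega)/\omega\big)^{\frac{n-k}{n+1}} .
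\end{equation}
Finally, Aleksandrov's lemma states that for $\Omega\in\K$ and $g\in C(\S^n)$,
\begin{equation}\label{Alek}
\frac{d}{d\eps}\Big|_{\eps=0}V([u_\Omega+\eps g])=\int_{\S^n}g\,dS(\Omega,\cdot).
\end{equation}

If $\Omega\in\K_+$, then \eqref{flow} has a unique solution $\Omega_t\in\K_+$ on a finite interval $[0,T(\Omega))$, and $\Omega_t$ shrinks to a point as $t\to T(\Omega)$. See \cite{Hui} for $k=1$, \cite{Tso} for $k=n$ and \cite{GHL} in general; the statement is also recorded in \cite[Proposition 2.2]{LWZZ}. We let $\Omega_{T(\Omega)}$ consist of the final point. The support function $u(\cdot,t)$ of $\Omega_t$ satisfies
\begin{equation}\label{u-flow}
\partial_tu=-F(b),\qquad b=\nabla^2u+uI,\qquad F(b)=E_k(b^{-1}),
\end{equation}
where $\nabla$ is the covariant derivative on $\S^n$. On positive definite matrices, $-\partial F/\partial b_{ij}$ is positive definite. Also $F$ is convex, because $F^{-1/k}$ is a multiple of the concave function $(\sigma_n/\sigma_{n-k})^{1/k}$.

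It is convenient to record the whole evolution in one subset of $\R^{n+2}$:
\[
\widehat\Omega=\big\{(y,s):\ s\ge0,\ s^{k+1}\le T(\Omega),\ y\in\Omega_{s^{k+1}}\big\}.
\]

\begin{lem}\label{lem-smooth}
Let $\Omega,\Omega'\in\K_+$, $a>0$ and $z\in\R^{n+1}$. Then $\widehat\Omega$ is a convex body in $\R^{n+2}$, and
\begin{gather}
\widehat{a\Omega+z}=a\widehat\Omega+(z,0),\label{P1}\\
\widehat\Omega\subseteq\widehat{\Omega'}\quad\text{if}\ \ \Omega\subseteq\Omega',\label{P2}\\
\widehat\Omega+\widehat{\Omega'}\subseteq\widehat{\Omega+\Omega'}.\label{P3}
\end{gather}
\end{lem}

\begin{proof}
The identity \eqref{P1} restates the invariance $(a\Omega+z)_{a^{k+1}t}=a\Omega_t+z$. The inclusion \eqref{P2} is the comparison principle for \eqref{u-flow}.

Let $u,u'$ be the support functions of $\Omega_t,\Omega'_t$, and let $0<\lambda<1$. As $F$ is convex, $\bar u=(1-\lambda)u+\lambda u'$ satisfies $\partial_t\bar u\le-F(\nabla^2\bar u+\bar uI)$. The comparison principle gives
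\begin{equation}\label{concave}
(1-\lambda)\Omega_t+\lambda\Omega'_t\subseteq\big((1-\lambda)\Omega+\lambda\Omega'\big)_t
\end{equation}
for $t<\min\{T(\Omega),T(\Omega')\}$. The flow on the right exists at these times, since it cannot shrink to a point while it contains the left side.

Now let $s,s'>0$ with $s^{k+1}<T(\Omega)$ and $(s')^{k+1}<T(\Omega')$. Apply \eqref{concave} to $\Omega/s$ and $\Omega'/s'$ with $t=1$ and $\lambda=s'/(s+s')$, and multiply by $s+s'$. By scaling, the result is
\[
\Omega_{s^{k+1}}+\Omega'_{(s')^{k+1}}\subseteq(\Omega+\Omega')_{(s+s')^{k+1}} .
\]
Taking closures yields \eqref{P3}. By \eqref{P1} and \eqref{P3}, $(1-\lambda)\widehat\Omega+\lambda\widehat\Omega\subseteq\widehat\Omega$, so the compact set $\widehat\Omega$ is convex. It contains $\Omega\times\{0\}$ and a point of positive height, so it has interior points.
\end{proof}

\begin{proposition}\label{prop-ext}
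The map $\Omega\mapsto\widehat\Omega$ has a unique continuous extension to $\K$, and the extension satisfies \eqref{P1}--\eqref{P3}. For $\Omega\in\K$, define
\[
T(\Omega)=\max\{s^{k+1}:(y,s)\in\widehat\Omega\},\qquad \Omega_t=\{y:(y,t^{1/(k+1)})\in\widehat\Omega\}.
\]
Then $T$ is positive and continuous, $\Omega_0=\Omega$, and $\Omega_t$ decreases in $t$. For $0\le t<T(\Omega)$, the set $\Omega_t$ is a convex body depending continuously on $(\Omega,t)$, and
\begin{equation}\label{semigroup}
T(\Omega_t)=T(\Omega)-t .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Omega',\Omega''\in\K_+$ lie between $r\mathbb B$ and $R\mathbb B$ and have Hausdorff distance $\delta$. Each is contained in $1+\delta/r$ times the other. By \eqref{P1} and \eqref{P2}, the same is true of $\widehat{\Omega'}$ and $\widehat{\Omega''}$, and both are contained in $R\widehat{\mathbb B}$. So the map is Lipschitz on such bodies. As $\K_+$ is dense in $\K$, this gives the extension, after a translation if necessary.

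The properties \eqref{P1} and \eqref{P3} pass to the limit. So does \eqref{P2}, if $\Omega$ is approximated from inside and $\Omega'$ from outside. The inclusions $\Omega\times\{0\}\subseteq\widehat\Omega\subseteq\Omega\times[0,\infty)$ also pass to the limit, and give $\Omega_0=\Omega$. Clearly $T$ is continuous, and it is positive by comparison with a ball.

For $0<t<T(\Omega)$, the hyperplane $s=t^{1/(k+1)}$ meets the interior of $\widehat\Omega$. Hence the section $\Omega_t$ is a convex body that varies continuously with $(\Omega,t)$. Continuity at $t=0$ follows from
\[
(1-\lambda)\Omega+\lambda\Omega_{T(\Omega)}\subseteq\Omega_{\lambda^{k+1}T(\Omega)}\subseteq\Omega,\qquad0\le\lambda\le1 .
\]
The monotonicity in $t$ and \eqref{semigroup} hold on $\K_+$, and so on $\K$ by continuity.
\end{proof}

Note that $\Omega_t$ is empty for $t>T(\Omega)$, and that \eqref{concave} holds for all $\Omega,\Omega'\in\K$ by \eqref{P1} and \eqref{P3}. The function $w_\Omega^{1/(k+1)}$ describes the upper boundary of $\widehat\Omega$. It is therefore concave on $\Omega$ and positive in the interior. By the layer cake formula,
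\begin{equation}\label{cake}
\A_{k,q}(\Omega)=q\int_0^\infty t^{q-1}V(\Omega_t)\,dt,\qquad0<q<\infty .
\end{equation}
By \eqref{P1} and \eqref{P2}, each $\A_{k,q}$ is translation invariant, monotone and homogeneous of degree $N$. In particular it is continuous on $\K$.

\begin{lem}\label{lem-vol}
Let $\Omega\in\K$. Then $V(\Omega_{T(\Omega)})=0$ and
\begin{equation}\label{volume}
V(\Omega)=V(\Omega_t)+\int_0^tW(\Omega_s)\,ds,\qquad0\le t\le T(\Omega).
\end{equation}
If $\Omega\subseteq\Omega'\in\K$, then
\begin{equation}\label{contraction}
0\le V(\Omega'_t)-V(\Omega_t)\le V(\Omega')-V(\Omega)\qquad\text{for all}\ t\ge0 .
\end{equation}
Moreover, for $0<q\le\infty$ there is $C=C(n,k,q)$ such that
\begin{equation}\label{AV}
\A_{k,q}(\Omega)\le C\,V(\Omega)^{N/(n+1)} .
\end{equation}
\end{lem}

\begin{proof}
On $\K_+$ we have $\frac d{dt}V(\Omega_t)=-W(\Omega_t)$. This gives \eqref{volume} and also $V(\Omega_t)\le W(\Omega)(T(\Omega)-t)$. For $t<T(\Omega)$ both statements extend to $\K$ by continuity. Letting $t\to T(\Omega)$ proves the first assertion.

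Since $W$ is monotone, \eqref{volume} shows that $V(\Omega'_t)-V(\Omega_t)$ is nonincreasing for $t\le T(\Omega)$. At later times it equals $V(\Omega'_t)$, which is nonincreasing too. This proves \eqref{contraction}.

By \eqref{volume} and \eqref{iso}, the derivative of $(V(\Omega_t)/\omega)^{(k+1)/(n+1)}$ is at most $-(k+1)$. Hence $(k+1)T(\Omega)\le(V(\Omega)/\omega)^{(k+1)/(n+1)}$. Together with $\A_{k,q}\le T^qV$ for finite $q$, this gives \eqref{AV}.
\end{proof}

For $k=n$, Lemma \ref{lem-vol} gives $T=V/|\S^n|$. So the case $(k,q)=(n,\infty)$ of Theorems \ref{main-var} and \ref{main-BM} is classical, and we do not consider it further in their proofs.

The last lemma of this section collects known facts about the mean curvature flow.

\begin{lem}\label{lem-mcf}
Let $k=1$ and $\Omega\in\K$. For $0<t<T(\Omega)$, the body $\Omega_t$ belongs to $\K_+$ and its support function solves \eqref{u-flow}. If $\Omega^i\to\Omega$ in $\K$, then the support functions of $\Omega^i_t$ converge to that of $\Omega_t$ in $C^\infty_{\rm loc}(\S^n\times(0,T(\Omega)))$. As $t\to T(\Omega)$,
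\begin{equation}\label{round}
\big(2(T(\Omega)-t)\big)^{-1/2}\,b(\cdot,t)\to I\qquad\text{in}\ C^\infty(\S^n).
\end{equation}
\end{lem}

\begin{proof}
Let $0<t_1<t_2<T(\Omega)$. For $\Omega'\in\K_+$ near $\Omega$ and $t\le t_2$, the bodies $\Omega'_t$ lie between two fixed balls. So their boundaries are local graphs with a uniform Lipschitz constant. The interior estimates of Ecker and Huisken \cite{EH} bound all derivatives of their second fundamental forms on $[t_1,t_2]$. These bounds pass to limits, so the flows of all bodies near $\Omega$ are smooth on $[t_1,t_2]$ and depend continuously on the body in $C^\infty$; see also \cite{ES}. A closed convex solution has positive principal curvatures by the strong maximum principle \cite[Section 2.4]{Man}. Hence the support functions also converge smoothly. Finally, \eqref{round} is Huisken's theorem \cite{Hui}.
\end{proof}

\section{The variational formula}\label{section-3}

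Throughout this section $\Omega\in\K$ is fixed. All assertions are invariant under translation, so we assume that $r\mathbb B\subseteq\Omega$ for some $r>0$. For $g\in C(\S^n)$ with $\|g\|_\infty<r$, put $\Omega^g=[u_\Omega+g]$, and write $\Omega^g_t$ for its flow. Then
\begin{gather}
(1-\|g\|_\infty/r)\,\Omega\subseteq\Omega^g\subseteq(1+\|g\|_\infty/r)\,\Omega,\label{sandwich}\\
(1-\lambda)\Omega^g+\lambda\Omega^{g'}\subseteq\Omega^{(1-\lambda)g+\lambda g'},\qquad0\le\lambda\le1.\label{wulff}
\end{gather}
By \eqref{wulff}, \eqref{concave} and \eqref{P2},
\begin{equation}\label{wulff-t}
(1-\lambda)\Omega^g_t+\lambda\Omega^{g'}_t\subseteq\Omega^{(1-\lambda)g+\lambda g'}_t
\end{equation}
as long as both sets on the left are nonempty.

We shall use twice the following standard fact.

\begin{lem}\label{lem-riesz}
Let $\Phi$ be a positive, monotone and concave function on a ball around $0$ in $C(\S^n)$, and let $p>0$. Suppose that $\eps\mapsto\Phi(\eps g)^p$ is differentiable at $0$ for every $g$. Then the derivative equals $\int g\,dm$ for a finite nonnegative Borel measure $m$ on $\S^n$.
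\end{lem}

\begin{proof}
We may assume $p=1$. By concavity, the right derivative of $\Phi(\eps g)$ at $\eps=0$ is positively homogeneous and superadditive in $g$. By assumption it is odd in $g$, so it is linear. It is nonnegative for $g\ge0$, and the Riesz representation theorem applies.
\end{proof}

\subsection{The volume at a fixed time}

The next proposition is the key to all that follows.

\begin{proposition}\label{prop-key}
For $0<t<T(\Omega)$ there is a finite Borel measure $S^t$ on $\S^n$ such that
\begin{equation}\label{St}
\frac d{d\eps}\Big|_{\eps=0}V(\Omega^{\eps g}_t)=\int_{\S^n}g\,dS^t\qquad\text{for all}\ g\in C(\S^n).
\end{equation}
These measures satisfy $0\le S^{t'}\le S^t\le S(\Omega,\cdot)$ for $t\le t'$, and $S^t\to S(\Omega,\cdot)$ in total variation as $t\to0$.
\end{proposition}

\begin{proof}
If $k=n$, then \eqref{volume} and \eqref{Alek} give $S^t=S(\Omega,\cdot)$. Let $k<n$. By \eqref{sandwich} there is $\delta\in(0,r)$ such that $T(\Omega^g)>t$ whenever $\|g\|_\infty\le\delta$. By \eqref{wulff-t} and the concavity of $V^{1/(n+1)}$ and $W^{1/(n-k)}$, the functions
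\begin{equation}\label{two}
g\mapsto V(\Omega^g_t)^{\frac1{n+1}}\qquad\text{and}\qquad g\mapsto W(\Omega^g_s)^{\frac1{n-k}},\quad0\le s\le t,
\end{equation}
are concave on this ball. They are positive and monotone, and they are bounded uniformly in $s$ because $\Omega^g_s\subseteq2\Omega$.

Fix $g$, and put $v(\eps)=V(\Omega^{\eps g}_t)$ and $\phi_s(\eps)=W(\Omega^{\eps g}_s)$. Each of these is a positive power of a positive concave function. So each has right and left derivatives $D^+$ and $D^-$ at $0$, and
\begin{equation}\label{jumps}
D^+v\le D^-v,\qquad D^+\phi_s\le D^-\phi_s .
\end{equation}
A bounded concave function on an interval is Lipschitz near its midpoint, with a constant depending only on the bound and the length. Hence, for small $|\eps|$,
\begin{equation}\label{lip}
|\phi_s(\eps)-\phi_s(0)|\le C|\eps|\qquad\text{for all}\ s\in[0,t].
\end{equation}

Apply \eqref{volume} to $\Omega^{\eps g}$:
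\[
V(\Omega^{\eps g})=v(\eps)+\int_0^t\phi_s(\eps)\,ds .
\]
Take one-sided derivatives at $0$, using \eqref{Alek} on the left, and \eqref{lip} and dominated convergence on the right. This gives
\begin{equation}\label{both}
\int_{\S^n}g\,dS(\Omega,\cdot)=D^+v+\int_0^tD^+\phi_s\,ds=D^-v+\int_0^tD^-\phi_s\,ds .
\end{equation}
In view of \eqref{jumps}, this forces $D^+v=D^-v$. Lemma \ref{lem-riesz}, applied to the first function in \eqref{two}, yields \eqref{St}.

If $g\ge0$, then $\phi_s$ is nondecreasing, so $D^+\phi_s\ge0$. By \eqref{both}, $S(\Omega,\cdot)-S^t$ is a nonnegative measure that increases with $t$. Take $g=1$, and let $C$ be the constant in \eqref{lip} for the time $T(\Omega)/2$. Then the total mass of $S(\Omega,\cdot)-S^t$ is at most $Ct$ for $t\le T(\Omega)/2$.
\end{proof}

\begin{remark}\label{rem-pde}
We describe $S^t$ for $\Omega\in\K_+$; this is not used in the proofs. Put $\dot E_k=(\partial E_k/\partial h_{ij})$, where $h_{ij}$ is the second fundamental form, and let $H$ be the trace of $h_{ij}$. The normal displacement $v$ of a family of flows satisfies, on $\partial\Omega_s$,
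\[
\partial_sv=\operatorname{div}(\dot E_k\nabla v)+\big(HE_k-(n-k)E_{k+1}\big)v,
\]
while $\partial_s\,dA=-HE_k\,dA$. Let $\varphi$ solve the backward problem
\[
\partial_s\varphi+\operatorname{div}(\dot E_k\nabla\varphi)=(n-k)E_{k+1}\,\varphi,\qquad\varphi(\cdot,t)=1 .
\]
Then $\int v\varphi\,dA$ is constant in $s$. So $S^t$ has density $\varphi(ux+\nabla u,0)\det(\nabla^2u+uI)$ on $\S^n$, where $u=u_\Omega$.
\end{remark}

\subsection{Proof of Theorem \ref{main-var} for finite $q$}

Fix $g\in C(\S^n)$. By \eqref{sandwich}, both $\Omega$ and $\Omega^{\eps g}$ lie between $(1-C|\eps|)\Omega$ and $(1+C|\eps|)\Omega$. So \eqref{contraction} gives, for small $|\eps|$,
\[
|V(\Omega^{\eps g}_t)-V(\Omega_t)|\le C|\eps|\qquad\text{for all}\ t\ge0,
\]
and the left side vanishes for $t\ge2T(\Omega)$. The derivative of $V(\Omega^{\eps g}_t)$ at $\eps=0$ is given by \eqref{St} if $t<T(\Omega)$. It is zero if $t>T(\Omega)$, because $T$ is continuous. By \eqref{cake} and dominated convergence, \eqref{var} holds with
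\begin{equation}\label{Mq}
M_{k,q}(\Omega,\cdot)=q\int_0^{T(\Omega)}t^{q-1}S^t\,dt .
\end{equation}
As $S^t$ decreases in $t$, we obtain
\begin{equation}\label{bounds}
c(t)\,S^t\le M_{k,q}(\Omega,\cdot)\le C\,S(\Omega,\cdot),\qquad0<t<T(\Omega),
\end{equation}
with $c(t)=t^q$ and $C=T(\Omega)^q$. The upper bound says that the density is bounded. If a Borel set is null for $M_{k,q}(\Omega,\cdot)$, then it is null for every $S^t$, and hence for $S(\Omega,\cdot)$ by Proposition \ref{prop-key}. So the density is positive almost everywhere. \qed

\subsection{Proof of Theorem \ref{main-var} for the extinction time}

Let $k=1$ and $T=T(\Omega)$, and fix $g\in C(\S^n)$. Let $u^\eps(\cdot,t)$ be the support function of $\Omega^{\eps g}_t$, put $u=u^0$, and write $F=-\partial_tu>0$ for the speed of $\Omega_t$.

\smallskip
\noindent\emph{Step 1. The flow is differentiable in $\eps$.}
By \eqref{wulff-t}, $u^\eps(x,t)$ is concave in $\eps$. So the quotients $v^\eps=(u^\eps-u)/\eps$ are bounded on compact subsets of $\S^n\times(0,T)$ for small $|\eps|$. They converge pointwise to functions $v^\pm$ as $\eps\to0^\pm$, and $v^+\le v^-$.

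Subtracting the equations \eqref{u-flow} for $u^\eps$ and $u$ gives a linear parabolic equation for $v^\eps$. By Lemma \ref{lem-mcf}, its coefficients converge smoothly to those of
\begin{equation}\label{linear}
\partial_tv=a^{ij}(\nabla_{ij}v+v\delta_{ij}),\qquad(a^{ij})=\tfrac1n\,b^{-2}.
\end{equation}
The Schauder estimates show that $v^\eps\to v^\pm$ in $C^\infty_{\rm loc}$, and that $v^\pm$ solve \eqref{linear}. Therefore $\int v^\pm(\cdot,t)\,dS(\Omega_t,\cdot)$ are the two one-sided derivatives of $V(\Omega^{\eps g}_t)$. They agree by Proposition \ref{prop-key}. Since $v^+\le v^-$, it follows that $v^+=v^-=:v$, and
\begin{equation}\label{mass}
\int_{\S^n}v(\cdot,t)\,dS(\Omega_t,\cdot)=\int_{\S^n}g\,dS^t .
\end{equation}

\smallskip
\noindent\emph{Step 2. The ratio $v/F$ tends to a constant.}
The speed $F$ also solves \eqref{linear}. Hence $\theta=v/F$ satisfies
\begin{equation}\label{theta}
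\partial_t\theta=a^{ij}\big(\nabla_{ij}\theta+2\nabla_i\log F\,\nabla_j\theta\big).
\end{equation}
By the maximum principle, $\min\theta(\cdot,t)$ is nondecreasing and $\max\theta(\cdot,t)$ is nonincreasing. In the time variable $\sigma=-\log(T-t)$, the coefficients are multiplied by $T-t$. By \eqref{round},
\[
(T-t)\,a^{ij}\to\tfrac1{2n}\,\delta_{ij}\qquad\text{and}\qquad\nabla\log F\to0\qquad\text{as}\ t\to T .
\]
So \eqref{theta} is uniformly parabolic with bounded coefficients for large $\sigma$. By the Harnack inequality \cite{KS}, the oscillation of $\theta$ over $\S^n$ decreases by a fixed factor on each unit interval of $\sigma$. Thus $\theta(\cdot,t)$ converges uniformly to a constant $\ell$ as $t\to T$, and
\begin{equation}\label{ell}
\min\theta(\cdot,t)\le\ell\le\max\theta(\cdot,t),\qquad0<t<T .
\end{equation}

\smallskip
\noindent\emph{Step 3. The constant $\ell$ is the derivative of the extinction time.}
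Given $\delta>0$, choose $t$ with $|\theta(\cdot,t)-\ell|\le\delta$. Uniformly on $\S^n$,
\[
u^\eps(\cdot,t)=u(\cdot,t)+\eps\theta F+o(\eps),\qquad u(\cdot,t-h)=u(\cdot,t)+hF+o(h).
\]
As $F$ is positive, for small $|\eps|$ we get
\[
\Omega_{t-\eps\ell+2\delta|\eps|}\subseteq\Omega^{\eps g}_t\subseteq\Omega_{t-\eps\ell-2\delta|\eps|} .
\]
By \eqref{semigroup} and the monotonicity of the extinction time, this gives $|T(\Omega^{\eps g})-T-\eps\ell|\le2\delta|\eps|$. So $T(\Omega^{\eps g})$ has derivative $\ell$ at $\eps=0$. The function $g\mapsto T(\Omega^g)^{1/2}$ is monotone, and it is concave by \eqref{P1}--\eqref{P3} and \eqref{wulff}. Lemma \ref{lem-riesz} now gives a measure $M_{1,\infty}(\Omega,\cdot)$ satisfying \eqref{var}.

\smallskip
\noindent\emph{Step 4. The density.}
Let $g\ge0$, so that $\theta\ge0$. Fix $0<t<t'<T$. The Harnack inequality for \eqref{theta} gives $\max\theta(\cdot,t)\le C\min\theta(\cdot,t')$. Here and below the constants depend on $\Omega$, $t$ and $t'$, but not on $g$. By \eqref{ell} and \eqref{mass},
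\begin{gather*}
\ell\le C\min\theta(\cdot,t')\le C'\int_{\S^n}g\,dS^{t'}\le C'\int_{\S^n}g\,dS(\Omega,\cdot),\\
\ell\ge C^{-1}\max\theta(\cdot,t)\ge c\int_{\S^n}g\,dS^t .
\end{gather*}
So \eqref{bounds} holds for $M_{1,\infty}(\Omega,\cdot)$ with some $c(t)>0$, and the claim on the density follows as before. \qed

\section{Solutions to the Minkowski problem for arrival measures}\label{section-4}

In this section we write $\A=\A_{k,q}$ and $M=M_{k,q}$. By \eqref{var}, $M(\Omega,\cdot)$ is translation invariant and homogeneous of degree $N-1\ge1$ in $\Omega$. Taking $g$ linear, and then $g=u_\Omega$, gives
\begin{equation}\label{identities}
\int_{\S^n}x\,dM(\Omega,x)=0,\qquad\int_{\S^n}u_\Omega\,dM(\Omega,\cdot)=N\A(\Omega).
\end{equation}

\subsection{Proof of Theorem \ref{main-BM}}

Homothetic bodies give equality in \eqref{BM}. By homogeneity it suffices to prove the following. Let $\A(\Omega)=\A(\Omega')$, $0<\lambda<1$ and $L=(1-\lambda)\Omega+\lambda\Omega'$. Then $\A(L)\ge\A(\Omega)$, and in the admissible cases equality forces $\Omega'$ to be a translate of $\Omega$.

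Let $q<\infty$, and extend the arrival times by zero. For $y\in\Omega$ and $y'\in\Omega'$, \eqref{P1} and \eqref{P3} give
\[
w_L\big((1-\lambda)y+\lambda y'\big)^{\frac1{k+1}}\ge(1-\lambda)w_\Omega(y)^{\frac1{k+1}}+\lambda w_{\Omega'}(y')^{\frac1{k+1}} .
\]
Hence $w_L((1-\lambda)y+\lambda y')\ge w_\Omega(y)^{1-\lambda}w_{\Omega'}(y')^\lambda$ for all $y,y'\in\R^{n+1}$. The Pr\'ekopa-Leindler inequality, applied to the $q$th powers, gives $\A(L)\ge\A(\Omega)$. If equality holds, then by Dubuc's theorem \cite{Dub} the function $w_{\Omega'}^q$ agrees almost everywhere with a positive multiple of a translate of $w_\Omega^q$. An arrival time is positive in the interior of its body and zero outside the body. So $\Omega'$ is a translate of $\Omega$.

For $q=\infty$, the inequality follows by comparing the heights of the sets in \eqref{P3}. It remains to treat equality when $k=1$. Suppose that $T(L)=T(\Omega)=T(\Omega')=T$. For $0<t<T$, let $b$ and $b'$ be the matrices in \eqref{u-flow} for $\Omega_t$ and $\Omega'_t$, and put $P_t=(1-\lambda)\Omega_t+\lambda\Omega'_t$. By \eqref{concave}, $\zeta=u_{L_t}-u_{P_t}\ge0$. By Lemma \ref{lem-mcf},
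\begin{equation}\label{zeta}
\partial_t\zeta-\tilde a^{ij}(\nabla_{ij}\zeta+\zeta\delta_{ij})=(1-\lambda)F(b)+\lambda F(b')-F\big((1-\lambda)b+\lambda b'\big)\ge0
\end{equation}
for some smooth positive definite $(\tilde a^{ij})$.

Suppose that $\zeta$ does not vanish identically. By the strong maximum principle, $\zeta(\cdot,t)>0$ on $\S^n$ for some $t<T$. Then $L_t$ contains a translate of $aP_t$ for some $a>1$. By \eqref{semigroup} and the inequality already proved,
\[
T-t=T(L_t)\ge a^2\,T(P_t)\ge a^2(T-t),
\]
which is impossible. So $\zeta=0$, and the right side of \eqref{zeta} vanishes. The function $F(b)=\frac1n\operatorname{tr}b^{-1}$ is strictly convex, so $b=b'$. Thus $u_{\Omega_t}-u_{\Omega'_t}$ is linear, that is, $\Omega'_t$ is a translate of $\Omega_t$. Letting $t\to0$ completes the proof. \qed

\begin{cor}\label{cor-mink}
Let $(k,q)$ be admissible. For all $\Omega,L\in\K$,
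\begin{equation}\label{mink-ineq}
\frac1N\int_{\S^n}u_L\,dM(\Omega,\cdot)\ge\A(\Omega)^{1-\frac1N}\A(L)^{\frac1N},
\end{equation}
with equality if and only if $\Omega$ and $L$ are homothetic.
\end{cor}

\begin{proof}
By \eqref{BM}, the function $f(\eps)=\A(\Omega+\eps L)^{1/N}$ is concave for $\eps\ge0$, and
\[
f'(0)\ge f(1)-f(0)\ge\A(L)^{1/N}.
\]
Since $\Omega+\eps L=[u_\Omega+\eps u_L]$, formula \eqref{var} turns this into \eqref{mink-ineq}. Equality in \eqref{mink-ineq} implies equality in \eqref{BM}, so the bodies are homothetic. The converse follows from \eqref{identities}.
\end{proof}

\subsection{Proof of Theorem \ref{main-mink}}

If $\mu=M(\Omega,\cdot)$, then \eqref{centered} holds by \eqref{identities}. By Theorem \ref{main-var}, $\mu$ has the same null sets as $S(\Omega,\cdot)$. So it is not concentrated on a great subsphere, and it has finite support exactly when $\Omega$ is a polytope.

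For uniqueness, let $M(\Omega,\cdot)=M(L,\cdot)$. By \eqref{identities}, the left side of \eqref{mink-ineq} equals $\A(L)$. Hence $\A(L)\ge\A(\Omega)$, and by symmetry $\A(L)=\A(\Omega)$. So equality holds in \eqref{mink-ineq}, and the bodies are homothetic. The ratio is $1$ because $\A(L)=\A(\Omega)$.

For existence, let $\mu$ satisfy the two conditions. Then $\mu$ is not concentrated on a closed hemisphere, so
\begin{equation}\label{c-mu}
c_\mu=\min_{e\in\S^n}\int_{\S^n}\langle x,e\rangle_+\,d\mu(x)>0 .
\end{equation}
Consider
\[
\gamma=\inf\Big\{\int_{\S^n}u_L\,d\mu:\ L\in\K,\ \A(L)=1\Big\}.
\]
By \eqref{centered} the integral is translation invariant, so we may take a minimizing sequence $L_i$ containing the origin. If $R_i=\max_{y\in L_i}|y|$, then $\int u_{L_i}\,d\mu\ge c_\mu R_i$. So the $L_i$ are uniformly bounded. By \eqref{AV}, their volumes are bounded below by a positive constant. By the Blaschke selection theorem, a subsequence converges to some $\Omega\in\K$. Then $\A(\Omega)=1$ and $\gamma=\int u_\Omega\,d\mu>0$.

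Let $g\in C(\S^n)$. The support function of $[u_\Omega+\eps g]$ is at most $u_\Omega+\eps g$. So, by homogeneity, for small $|\eps|$,
\[
\int_{\S^n}(u_\Omega+\eps g)\,d\mu\ge\gamma\,\A([u_\Omega+\eps g])^{1/N},
\]
with equality at $\eps=0$. Differentiating by means of \eqref{var} gives $\mu=\frac\gamma NM(\Omega,\cdot)$. Therefore $\mu=M(a\Omega,\cdot)$ with $a=(\gamma/N)^{1/(N-1)}$. \qed

\subsection{Proof of Theorem \ref{main-MO}}

We minimize
\[
\mathcal J(L)=\int_{\S^n}\Psi(u_L(x),x)\,d\mu(x)
\]
among the bodies $L\in\K$ that contain the origin and satisfy $\A(L)=c$. The bound \eqref{c-mu} holds again. So there is $\eta>0$ with $\mu(\{x:\langle x,e\rangle\ge\eta\})\ge\eta$ for all $e\in\S^n$. If $R=\max_{y\in L}|y|$, then
\[
\mathcal J(L)\ge\eta\min_{x\in\S^n}\Psi(\eta R,x).
\]
The right side tends to infinity with $R$, because $\Psi$ is continuous and increasing in $z$ and $\S^n$ is compact. As in the previous proof, \eqref{AV} and the Blaschke selection theorem give a minimizer $\Omega\in\K$. Write $u=u_\Omega$.

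Let $g\in C(\S^n)$. For small $|\eps|$ put
\[
L^\eps=[(1+\eps g)u],\qquad a(\eps)=\big(c/\A(L^\eps)\big)^{1/N}.
\]
Then $a(\eps)L^\eps$ contains the origin and satisfies the constraint. Its support function is at most $a(\eps)(1+\eps g)u$. Hence
\[
\eps\mapsto\int_{\S^n}\Psi\big(a(\eps)(1+\eps g(x))u(x),x\big)\,d\mu(x)
\]
has a local minimum at $\eps=0$. For $a>0$ and $z\ge0$ we have $\partial_a\Psi(az,x)=\psi(az,x)/a$, which is continuous. So we may differentiate under the integral sign, and by \eqref{var} we obtain
\[
\int_{\S^n}\big(g+a'(0)\big)\psi(u,x)\,d\mu=0,\qquad a'(0)=-\frac1{Nc}\int_{\S^n}g\,u\,dM(\Omega,\cdot).
\]
Since $g$ is arbitrary, \eqref{MO} holds with
\[
\tau=\frac1{Nc}\int_{\S^n}\psi(u(x),x)\,d\mu(x).
\]
The set $\{u=0\}$ lies in a closed hemisphere, so $\mu(\{u>0\})>0$ and $\tau>0$. \qed

\end{document}
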